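# A short proof that quasi-stars maximize the $A_\alpha$-spectral radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\frac12\le\alpha<1$. We determine all connected graphs with $n$ vertices and $m<n(n+27)/18$ edges that maximize the $A_\alpha$-spectral radius. This contains the main theorem of Zhang, Jin, Wang, Yang and Zhang, including its equality cases, and extends its range from about $n^2/30$ to about $n^2/18$ edges. After the standard reduction to threshold graphs, the proof uses one operation, the transposition of a square block of the adjacency matrix, and one count. It assumes only the Perron–Frobenius theorem and Rayleigh's principle.

## 1. Introduction

For a graph $G$ with adjacency matrix $A$ and degree matrix $D$, let $\rho_\alpha(G)$ be the largest eigenvalue of Nikiforov's matrix $A_\alpha=\alpha D+(1-\alpha)A$ [6]. Call $G$ *extremal* if it maximizes $\rho_\alpha$ among connected graphs with $n$ vertices and $m$ edges. Throughout, $n\ge2$ and $n-1\le m\le\binom n2$.

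There is a unique way to write
$$m=\sum_{i=1}^k(n-i)+s,\qquad k\ge0,\quad 1\le s\le n-k-1 .$$
With $\vee$ denoting the join, the *quasi-star* is
$$S_{n,m}=K_k\vee\bigl(K_{1,s}\cup(n-k-s-1)K_1\bigr).$$
If $s=3$ and $k\ge1$, we also put
$$\widetilde S_{n,m}=K_k\vee\bigl(K_3\cup(n-k-3)K_1\bigr).$$

**Theorem.** *Let $\frac12\le\alpha<1$ and $m<n(n+27)/18$. If $\alpha=\frac12$, $s=3$ and $k\ge1$, then the extremal graphs are exactly $S_{n,m}$ and $\widetilde S_{n,m}$. In all other cases $S_{n,m}$ is the only extremal graph.*

### Previous results

For $\alpha=0$ the problem was posed by Brualdi and Solheid [2], and a solution was recently given by Stevanović [8]. For $\alpha\ge\frac12$, Li, Tam, Yu and Zhao [5] proved the conclusion of the Theorem when $m\le2n-3$. The best result we know for all $\alpha\ge\frac12$ is that of Zhang, Jin, Wang, Yang and Zhang [10, Theorem 1.6]. It covers the range
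$$m\le rn-\frac{r(r+1)}2,\qquad n>\frac{30r-63+5\sqrt{32r^2-136r+137}}2, \tag{Z}$$
where $r\ge3$ is an integer. Their proof uses three edge transformations with separate spectral comparisons, nine structural lemmas, and a separate argument for $m\le2n-2$.

For the single value $\alpha=\frac12$, Wang, Ge, Gong and Yuan [9, Theorem 1.3] proved that $S_{n,m}$ is extremal when $n\ge5$ and $m<(n^2+10n-8)/8$. For $n\ge7$ this bound exceeds ours. Their proof uses an exact scalar equation for the signless Laplacian, coronals, and a series of structural lemmas. It does not treat $\alpha>\frac12$.

### What is new

The main contribution is the short proof in Sections 2–4. For $\alpha>\frac12$ the range is also new, as far as we know.

Each transformation in [10] moves edges from a single row or column of the adjacency matrix. We instead transpose a whole square block (Lemma 2). This bounds the *sum* of the sizes of *any* two degree classes of the independent set whose degrees differ by at least 2, whatever lies between them. These bounds telescope (Lemma 3), which replaces the structural analysis in [10].

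The reduction in Lemma 1 is standard [2, 5], and we prove it for completeness. Comparing two graphs through both of their Perron vectors is Rowlinson's method [7], and our estimates follow the pattern of the one-edge computation in [10, Lemma 3.3]. Rearranging parts of a staircase matrix is an idea used by Ahlswede and Katona [1] for sums of squared degrees. For $\alpha=\frac12$, inequalities like (8) below for neighbouring classes appear in [9, Lemma 3.1].

Section 5 checks that the Theorem covers (Z). The appendix deduces the other main result of [10], without the computer check used there.

## 2. Staircases

Put $t=\alpha/(1-\alpha)\ge1$. We work with $M=tD+A=A_\alpha/(1-\alpha)$ and its largest eigenvalue $\rho$. For a second graph $G'$ we write $M'$ and $\rho'$. As usual, $d(v)$ is the degree of $v$, $N(v)$ is its neighbourhood, and $N[v]=N(v)\cup\{v\}$.

The positive Perron vector $x$ of a connected graph satisfies
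$$\rho x_v=\sum_{w\in N(v)}(tx_v+x_w),\qquad\text{so}\qquad \rho>t\,d(v). \tag{1}$$
Suppose that $u\ne v$ and $N(v)\subseteq N[u]$. Subtracting the equations at $u$ and $v$ gives
$$\bigl(\rho+A_{uv}-t\,d(u)\bigr)(x_u-x_v)=\sum_{w\in N(u)\setminus N[v]}(tx_v+x_w). \tag{2}$$

A *staircase* is a graph whose vertices are split into a clique $\{1,\dots,\kappa\}$ and an independent set $I$, such that each $v\in I$ has $N(v)=\{1,\dots,d(v)\}\ne\emptyset$. It is connected. Put
$$I_j=\{v\in I:d(v)=j\},$$
and call the staircase *reduced* if its top class $I_\kappa$ is nonempty. By (2), the Perron vector of any staircase is constant on each $I_j$, and
$$x_1\ge\dots\ge x_\kappa\ge x_v\qquad(v\in I). \tag{3}$$

**Lemma 1.** *Every extremal graph $G$ is a reduced staircase.*

*Proof.* Label the vertices so that $x_1\ge\dots\ge x_n$. Suppose that $u<v$, that $w\in N(v)\setminus N[u]$, and that $G'=G-vw+uw$ is connected. Then
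$$x^{\mathsf T}(M'-M)x=(x_u-x_v)(tx_u+tx_v+2x_w)\ge0 .$$
Since $\rho'\le\rho$, Rayleigh's principle gives $M'x=\rho x=Mx$. This fails in coordinate $u$, so no such triple $u,v,w$ exists.

A vertex $w$ at distance two from vertex $1$ would give such a triple, with $u=1$ and $v$ a common neighbour. So vertex $1$ is adjacent to all others. The connectivity of $G'$ is now automatic, since $v,w\ne1$. Hence each $N(w)$ is an initial segment of $\{1,\dots,n\}\setminus\{w\}$.

Let $\kappa$ be the largest vertex adjacent to its successor. Then $\{1,\dots,\kappa+1\}$ is a clique and $I=\{\kappa+1,\dots,n\}$ is independent. Thus $G$ is a staircase with $\kappa+1\in I_\kappa$. ∎

## 3. The flip

Let $G$ be a staircase with nonempty classes $I_a$ and $I_b$ such that
$$2\le \ell:=b-a\le|I_a|+|I_b| .$$
Choose nonempty sets $P\subseteq I_b$ and $Z\subseteq I_a$ with $|P|+|Z|=\ell$. Put $L=P\cup Z$ and $c=a+|P|=b-|Z|$.

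The *flip* gives every vertex of $L$ the neighbourhood $\{1,\dots,c\}$. That is, it

- adds the $|P||Z|$ edges between $\{a+1,\dots,c\}$ and $Z$, and
- deletes the $|P||Z|$ edges between $\{c+1,\dots,b\}$ and $P$.

The result $G'$ is a staircase with the same clique, order and size. In matrix terms, the flip transposes the block of $A$ with rows $a+1,\dots,b$ and columns $P,Z$. For example,
$$\begin{pmatrix}1&1&0&0\\1&1&0&0\\1&1&0&0\\1&1&0&0\end{pmatrix}\longmapsto\begin{pmatrix}1&1&1&1\\1&1&1&1\\0&0&0&0\\0&0&0&0\end{pmatrix}.$$

**Lemma 2.** *Every flip satisfies $\rho'\ge\rho$. Equality holds if and only if*
$$t=1,\qquad (a,b)=(\kappa-2,\kappa),\qquad |I_\kappa|=1,\qquad I_{\kappa-1}=\emptyset. \tag{E}$$

*Proof.* Let $x$ and $y$ be the Perron vectors of $G$ and $G'$. Write $x_P,x_Z,y_L$ for their constant values on the indicated sets. Let $\bar x$ be the mean of $x_{a+1},\dots,x_c$, and put
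$$X=t\bar x+x_Z,\qquad Y=y_{c+1}+ty_L .$$

We have $(\rho'-\rho)\,x^{\mathsf T}y=x^{\mathsf T}(M'-M)y$. The right side is the total weight of the added edges minus that of the deleted edges, where an edge $iv$ with $v\in L$ has weight
$$x_i(ty_i+y_L)+x_v(y_i+ty_L).$$
By (3), applied to both $x$ and $y$:

- the added edges have mean weight at least $\bar x(ty_c+y_L)+x_Z(y_c+ty_L)$;
- each deleted edge has weight at most $\bar x(ty_{c+1}+y_L)+x_P(y_{c+1}+ty_L)$.

Subtracting, we get
$$\frac{(\rho'-\rho)\,x^{\mathsf T}y}{|P||Z|}\ge(y_c-y_{c+1})X-(x_P-x_Z)Y. \tag{4}$$

Apply (2) in $G$ to a vertex of $P$ and a vertex of $Z$. Apply it also in $G'$ to $c$ and $c+1$, noting that the vertices of $L$ are adjacent there to $c$ but not to $c+1$. With $d'$ the degree of $c$ in $G'$, this gives
$$(\rho-tb)(x_P-x_Z)=\sum_{i=a+1}^b(tx_Z+x_i)\le\ell(tx_Z+\bar x)\le\ell X, \tag{5}$$
$$(\rho'+1-td')(y_c-y_{c+1})\ge\ell(ty_{c+1}+y_L)\ge\ell Y. \tag{6}$$
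The last steps use $t\ge1$, together with $\bar x\ge x_Z$ and $y_{c+1}\ge y_L$ from (3). The factors $\rho-tb$ and $\rho'+1-td'$ are positive by (1). Therefore
$$\frac{(\rho'-\rho)\,x^{\mathsf T}y}{|P||Z|\,\ell XY}\ge\frac1{\rho'+1-td'}-\frac1{\rho-tb}. \tag{7}$$

Suppose that $\rho'\le\rho$. Then (7) forces $\rho'+1-td'\ge\rho-tb$, that is,
$$t(d'-b)\le1+\rho'-\rho\le1 .$$
On the other hand, if $e$ vertices of $I\setminus L$ are adjacent to $c$, then
$$d'-b=(\kappa-b)+(\ell-1)+e\ge1 .$$
Hence $\rho'=\rho$, $t=1$, $b=\kappa$, $\ell=2$ and $e=0$, which gives (E).

Conversely, assume (E). Then $c=\kappa-1$, $e=0$ and $d'=\kappa+1$, and $x_{\kappa-1}=x_\kappa$ by (2). So (4)–(7) are all equalities. The right side of (7) is now $\frac1{\rho'-\kappa}-\frac1{\rho-\kappa}$, which has the sign of $\rho-\rho'$. The left side has the sign of $\rho'-\rho$. Thus $\rho'=\rho$. ∎

## 4. The count and the proof of the Theorem

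**Lemma 3.** *If a reduced staircase $G$ with $m<n(n+27)/18$ admits no flip, then every vertex of $I$ has degree $\kappa-1$ or $\kappa$. Thus $G\cong S_{n,m}$, with $k=\kappa-1$ and $s=|I_\kappa|$.*

*Proof.* Let $a_1<\dots<a_g=\kappa$ be the degrees occurring in $I$, with multiplicities $n_1,\dots,n_g$. Suppose that $q:=a_g-a_1\ge2$. Since there is no flip,
$$n_i+n_j\le a_j-a_i-1\qquad\text{whenever } a_j-a_i\ge2. \tag{8}$$
We claim that $|I|\le2q-4$.

If $g\ge4$, the pairs $(i,i+2)$ cover all indices, so
$$|I|\le\sum_{i=1}^{g-2}(a_{i+2}-a_i-1)=q+(a_{g-1}-a_2)-(g-2)\le2q-4 .$$
If $g\le3$, then $2\le n_1+n_g\le q-1$, so $q\ge3$. The middle degree, if there is one, is at distance between $2$ and $q-1$ from one of $a_1,a_g$. By (8), its multiplicity is at most $q-3$. Again $|I|\le(q-1)+(q-3)=2q-4$.

Since $q\le\kappa-1$, we obtain $n=\kappa+|I|\le3\kappa-6$. Vertex $1$ has degree $n-1$, and the vertices $2,\dots,\kappa$ form a $\kappa$-clique with any vertex of $I_\kappa$. Hence
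$$m\ge n-1+\binom\kappa2\ge n-1+\frac{(n+6)(n+3)}{18}=\frac{n(n+27)}{18},$$
a contradiction. ∎

**Proof of the Theorem.** Let $G$ be extremal. By Lemma 1 it is a reduced staircase. If it admits no flip, then $G\cong S_{n,m}$ by Lemma 3.

Suppose that $G$ admits a flip. By Lemma 2, (E) holds and $G'$ is also extremal. In $G'$, vertex $\kappa$ has neighbourhood $\{1,\dots,\kappa-1\}$. Moving it to the independent set exhibits $G'$ as a reduced staircase whose top class $L\cup\{\kappa\}$ has three vertices. No flip of this staircase can satisfy (E), so by extremality it admits no flip.

Lemma 3, applied to $G'$, now gives $s=3$ and $k=\kappa-2=a\ge1$. It also shows that every vertex of $I\setminus L$ has degree $\kappa-2$. So $G\cong\widetilde S_{n,m}$, with triangle $\{\kappa-1,\kappa\}\cup P$. Also $\alpha=\frac12$, because $t=1$.

Finally, let $\alpha=\frac12$, $s=3$ and $k\ge1$. Then $\widetilde S_{n,m}$ is a staircase with $\kappa=k+2$, and a flip satisfying (E) turns it into $S_{n,m}$. The two graphs have the same spectral radius, so both are extremal. ∎

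## 5. The theorem of Zhang, Jin, Wang, Yang and Zhang

**Corollary** ([10, Theorem 1.6]). *Let $\frac12\le\alpha<1$, and assume (Z) for an integer $r\ge3$. If $\alpha=\frac12$ and $m=kn-\frac{k(k+1)}2+3$ for some $1\le k\le r-1$, then the extremal graphs are exactly $S_{n,m}$ and $\widetilde S_{n,m}$. Otherwise $S_{n,m}$ is the only extremal graph.*

*Proof.* We need $rn-r(r+1)/2<n(n+27)/18$, that is,
$$n(n+27-18r)+9r(r+1)>0 .$$
For $r=3$, (Z) gives $n\ge24$, and the left side equals $(n-3)(n-24)+36>0$. For $r\ge4$ we have $32r^2-136r+137>4r^2$. So (Z) gives $n>20r-\frac{63}2>18r-27$, and both terms are positive. ∎

The statement printed in [10] lists only the tie with $k=r-1$. The ties with smaller $k$ must be listed too, as Theorems 4.1 and 4.2 of that paper also show.

## Appendix: all graphs with $2n-2$ edges

The other main result of [10] answers a question of Chang and Tam [3]. Its proof there uses a computer for $n\le16$. Nothing above depends on this appendix.

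Here $t=1$, so $M=D+A$. We use one published bound [4]: a connected graph with $p+1\ge2$ vertices and $e$ edges has $\rho\le2e/p+p-1$.

**Proposition** ([10, Theorem 1.5]). *Among all graphs with $n\ge4$ vertices and $2n-2$ edges, the unique maximizer of $\rho_{1/2}$ is $K_5\cup K_1$ if $n=6$, and $S_{n,2n-2}$ otherwise.*

*Proof.* We have $k=2$, $s=1$, and $2n-2<n(n+27)/18$ for every $n$. So $S=S_{n,2n-2}$ is the unique maximizer among connected graphs. For $n\le5$, every graph of this size is connected.

Let $n\ge6$ and $\lambda=\rho(S)$. Then $\lambda>6$, since $S$ properly contains $K_4$. The equations (1) on the three degree classes of $S$ give
$$\lambda(\lambda-4)(n+2-\lambda)=4(\lambda-6).$$
Since $0<12(\lambda-6)<\lambda(\lambda-4)$, it follows that $n+\frac53<\lambda<n+2$.

Consider a disconnected graph of this order and size. Let $H$ be a component attaining its spectral radius, with $p+1\le n-1$ vertices.

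If $p\le4$, then $\rho(H)\le8$, with equality only for $H=K_5$. This settles $n=6$, and gives $\rho(H)<\lambda$ for $n\ge7$.

If $p\ge5$ and $n\ge8$, convexity in $p\in[5,n-2]$ gives
$$\rho(H)\le\frac{4n-4}p+p-1\le\max\Bigl\{\frac{4n+16}5,\ n+1+\frac4{n-2}\Bigr\}\le n+\frac53<\lambda .$$

In the remaining case $n=7$, and $H$ has $6$ vertices and $12$ edges. A reduced staircase of this order and size has degrees $(3,3,3)$ or $(4,2)$ on $I$. The first is $K_3\vee3K_1$, which has $\rho=5+\sqrt{13}$. The second has the same $\rho$ by Lemma 2. By Lemma 1, $\rho(H)\le5+\sqrt{13}<7+\frac53<\lambda$. ∎
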